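# A short proof of the solvability of complex Hessian equations in Cegrell's classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Lu's theorems on the equation $(dd^cu)^m\wedge\beta^{n-m}=\mu$ in an $m$-hyperconvex domain. We assume only the elementary properties of $m$-subharmonic functions and the construction of the Hessian operator on bounded functions. The proof uses no capacity, quasicontinuity, negligible sets or Rainwater lemma, and no previously solved Dirichlet problem.

## 1. Introduction

Let $1\le m\le n$, $\beta=dd^c|z|^2$, $dV=\beta^n$, and $H(u)=(dd^cu)^m\wedge\beta^{n-m}$. Let $\Omega\subset\mathbb C^n$ be a bounded $m$-hyperconvex domain: it carries a continuous negative $m$-subharmonic ($m$-sh) function tending to $0$ at $\partial\Omega$.

Let $\mathcal S$ be the cone of $m$-sh functions $u\le0$ on $\Omega$ with $u\not\equiv-\infty$. Let $\mathcal B$ consist of the bounded $u\in\mathcal S$ tending to $0$ at $\partial\Omega$. Cegrell's classes, with the index $m$ omitted, are:

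- $\mathcal E^0$: the $u\in\mathcal B$ with $H(u)(\Omega)<\infty$;
- $\mathcal E^1$: limits of decreasing sequences $u_j\in\mathcal E^0$ with $\sup_j\int(-u_j)H(u_j)<\infty$;
- $\mathcal F$: limits of decreasing sequences $u_j\in\mathcal E^0$ with $\sup_jH(u_j)(\Omega)<\infty$.

On the last two classes $H(u)$ is the weak limit of $H(u_j)$. Lemma 4 shows that this is well defined. A set is *$m$-polar* if it lies in $\{v=-\infty\}$ for some $m$-sh function $v\not\equiv-\infty$ on $\mathbb C^n$.

We prove both main theorems of [Lu].

**Theorem 1.** *A positive Radon measure $\mu$ on $\Omega$ satisfies $\mathcal E^1\subset L^1(\mu)$ if and only if $\mu=H(u)$ for some $u\in\mathcal E^1$. This $u$ is unique.*

**Theorem 2.** *If a finite positive measure $\mu$ on $\Omega$ does not charge $m$-polar sets, then $\mu=H(u)$ for a unique $u\in\mathcal F$.*

The solution in Theorem 2 then lies, by definition, in Lu's class $\mathcal F^a$. Lu also deduces an $\mathcal E^p$ variant from Theorem 1; we do not revisit that application.

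### Previous proofs

For $m=n$ the theorems are due to Cegrell [C98, C04]. Åhag, Cegrell and Czyż [ACC] reproved Theorem 1 in that case by the variational method of [BBGZ], and Lu extended their proof to all $m$.

The shortest existence argument I know is in Cegrell's note [C11], for $m=n$. It mollifies $\mu$, solves the resulting Dirichlet problems by [BT76], and passes to the limit. It assumes the theory of the energy classes, does not treat uniqueness, and still uses Rainwater's lemma for Theorem 2. The recent variational treatment of nonzero boundary values for $m=n$ [BLSZ] also builds on capacities and the comparison principle.

### What is new

The contribution is the proof. Its centre is inequality (7), which says that an almost minimizer of the variational problem is an almost solution, uniformly on sets of bounded energy. It only has to be checked for continuous functions, where it takes a few lines.

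We use (7) twice. It gives the Euler–Lagrange equation, and it also gives the continuity of $v\mapsto\int v\,d\mu$ needed to find a minimizer. These were the two hard steps of the variational proof.

| In [Lu] | Here |
|---|---|
| The Dirichlet problem [Li, DK], used for balayage | Translations and Rademacher's theorem (Lemma 1) |
| Capacity, quasicontinuity, negligible sets | Not used |
| The theory of the energy classes | Lemmas 2–4 |
| Differentiability of the energy of envelopes | Inequality (7) |
| Banach–Saks, Rainwater, two monotone limits of solutions | Inequality (7) again |
| The comparison principle | Not used for Theorem 1; the form needed for Theorem 2 is a corollary |

Several devices are borrowed. The functional and the use of envelopes come from [BBGZ, ACC], and the mollification of $\mu$ from [C11]. In a compact setting, Boucksom and Jonsson [BJ] derived uniform differentiability from orthogonality of envelopes, and deduced convergence of the measures of optimizing sequences. They do not study potentials of finite energy there. Inequality (7) is a local counterpart of their estimate. Other credits appear below.

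## 2. What is assumed

We use the following basic facts; see [B05, SA], which follow [BT76, BT82].

**(F1)** Being $m$-sh is a local, translation invariant property. The $m$-sh functions form a convex cone of subharmonic functions containing the plurisubharmonic ones. The cone is stable under maxima, decreasing limits $\not\equiv-\infty$, and regularized suprema of families locally bounded above. For the standard radial mollifiers $\theta_j$ of radius $1/j$, the functions $u*\theta_j$ are $m$-sh and decrease to $u$.

A sequence in $\mathcal S$ that is bounded in $L^1_{\rm loc}$ has a subsequence converging in $L^1_{\rm loc}$ to some $u\in\mathcal S$. Along that subsequence, $(\sup_{k\ge j}u_k)^*\downarrow u$.

**(F2)** A smooth $u$ is $m$-sh exactly when $\alpha=dd^cu$ is *$m$-positive*, that is, $\alpha^k\wedge\beta^{n-k}\ge0$ for $1\le k\le m$. If a constant form $\alpha$ is $m$-positive and $\alpha^m\wedge\beta^{n-m}>0$, then $\alpha-\varepsilon\beta$ is $m$-positive for small $\varepsilon$, by Maclaurin's inequalities.

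**(F3)** For locally bounded $m$-sh functions $u_i$, the current $T=dd^cu_2\wedge\dots\wedge dd^cu_m\wedge\beta^{n-m}$ is closed and positive. The measure $H(u_1,\dots,u_m)=dd^c(u_1T)$ is positive, local, symmetric and multilinear. The measure $u_0H(u_1,\dots,u_m)$ is weakly continuous along decreasing sequences with locally bounded limits.

Locality allows *gluing*: if $v$ is $m$-sh on an open subset $U$ of the domain of $u$, and $v\le u$ outside a compact subset of $U$, then $\max(u,v)$, extended by $u$, is $m$-sh.

If $f,g$ are differences of locally bounded $m$-sh functions and $f$ has compact support, then

$$\int f\,dd^cg\wedge T=\int g\,dd^cf\wedge T,\qquad \int(-f)\,dd^cf\wedge T\ge0.\tag{1}$$

Indeed, Stokes' formula gives this for the mollifications of $f$ and $g$, and (F3) passes it to the limit.

Throughout, $u_\varepsilon$ denotes $\max(u,-\varepsilon)$.

## 3. Envelopes

If a continuous function $f$ has an $m$-sh minorant, then by (F1) it has a largest one, denoted $Pf$. The next proof uses the translation arguments of Walsh [W] and Bedford–Taylor [BT76]; compare [Be].

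**Lemma 1.** *Let $f\in C(\overline\Omega)$ vanish on $\partial\Omega$, and suppose $f\ge\psi$ for some continuous $\psi\in\mathcal B$. Then $w=Pf$ is a continuous element of $\mathcal B$, and $H(w)=0$ on $\{w<f\}$.*

*Proof.* Since $\psi\le w\le f$, the maximum principle gives $w\in\mathcal B$.

*Continuity.* Extend $f,\psi,w$ by zero. Given $\varepsilon>0$, let $h$ be so small that translation by $h$ changes $f$ and $\psi$ by less than $\varepsilon$. Near any $z\in\Omega$ with $z+h\notin\Omega$ we have $w\ge\psi>-\varepsilon$, so $\max(w,w(\cdot+h)-\varepsilon)$ equals $w$ there. This maximum is therefore an $m$-sh minorant of $f$ on $\Omega$. Thus $w(\cdot+h)-\varepsilon\le w$ for all small $h$, and $w$ is continuous.

*Reduction to a smooth obstacle.* Let $\chi\in C_c^\infty(\Omega)$ satisfy $0\le\chi\le f-w$. We must show that $\int\chi H(w)=0$. Choose domains with $K=\operatorname{supp}\chi\subset U\Subset D\Subset\Omega$. For large $j$, put $f_j=w*\theta_j+\chi$, and let $w_j$ be its largest $m$-sh minorant on $D$. Then $w*\theta_j\le w_j\le f_j$, so $w_j=f_j$ off $K$.

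The $w_j$ decrease to a function between $w$ and $w+\chi$. Extended by $w$, that function is an $m$-sh minorant of $f$, so it equals $w$.

We claim that $w_j$ is continuous and that $H(w_j)=0$ on $\{w_j<f_j\}$. Given this, Dini's theorem and (F3) yield

$$\int\chi H(w)=\lim_j\int(f_j-w_j)H(w_j)=0.$$

*Proof of the claim.* Fix $j$. Since $f_j$ is smooth, there is a constant $C$ such that, for small $h$,

$$\tfrac12\big(w_j(\cdot+h)+w_j(\cdot-h)\big)-C|h|^2$$

is an $m$-sh minorant of $f_j$ on $U$. It lies below $w_j$ off $K$, hence on all of $U$ by gluing. So the real distributional Hessian of $w_j$ is at most $2C$ times the identity. Its trace is nonnegative, so it is bounded, and $w_j\in C^{1,1}_{\rm loc}(U)$.

By Rademacher's theorem, $w_j$ is twice differentiable almost everywhere in $U$. Mollification shows that $dd^cw_j$ is $m$-positive almost everywhere, and that $H(w_j)$ is absolutely continuous with density given by the pointwise formula.

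Suppose this density is positive at such a point $a$, with $w_j(a)<f_j(a)$. Let $p$ be the second order Taylor polynomial of $w_j$ at $a$. By (F2), for a small fixed $\varepsilon>0$ the function

$$g=p-\varepsilon|z-a|^2+\varepsilon r^2/2$$

is $m$-sh. For small $r$ we have $g<f_j$ on $B(a,r)$, $g<w_j$ near $\partial B(a,r)$, and $g(a)>w_j(a)$. Gluing $g$ to $w_j$ contradicts the definition of $w_j$. ∎

By $m$-hyperconvexity, Lemma 1 applies to every nonpositive $f\in C_c(\Omega)$. The function $Pf$ is either zero or strictly negative. So $H(Pf)$ is supported in $\operatorname{supp}f$, and $Pf\in\mathcal E^0$. Fix one nonzero function $\rho$ of this form, and set

$$\mathcal C=\{u\in\mathcal S\cap C(\Omega):u\ge c\rho\text{ for some }c>0\}.$$

This convex cone has three properties. Choose $q=|z|^2-\text{const}$ with $q\le-1$ on $\Omega$.

**(a)** *Each $u\in\mathcal S$ is a decreasing limit of functions in $\mathcal C\cap\mathcal E^0$.* Take nonpositive $f_j\in C_c(\Omega)$ decreasing to $u$. Then $u\le Pf_j\le f_j$.

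**(b)** *$C_c^\infty(\Omega)\subset\mathcal C-\mathcal C$.* As in [C04], write $\chi=\max(Aq+\chi,c\rho)-\max(Aq,c\rho)$, with first $A$ and then $c$ large.

**(c)** *For each compact $K\subset\Omega$, some $v\in\mathcal C$ has $H(v)=dV$ on $K$.* Take $v=\max(q,c\rho)$ with $c$ large.

## 4. The energy pairing

**Lemma 2.** *The pairing*

$$\langle u_0,\dots,u_m\rangle=\int(-u_0)H(u_1,\dots,u_m)\in[0,\infty]$$

*on $\mathcal B$ extends to a symmetric pairing on $\mathcal S$ that is additive and positively homogeneous in each variable. It increases when an argument decreases, and it is jointly continuous along decreasing sequences with limits in $\mathcal S$.*

*Proof.* For $u,v\in\mathcal B$, formula (1) and $v\le0$ give

$$\int(u_\varepsilon-u)\,dd^cv\wedge T=\int v\,dd^c(u_\varepsilon-u)\wedge T\le\int(-v)\,dd^cu\wedge T.$$

Let $\varepsilon\downarrow0$ and exchange $u$ and $v$. This proves symmetry on $\mathcal B$, as in [C04]. Monotonicity and continuity along decreasing sequences hold in the first variable, hence in each variable. Joint continuity follows because suprema commute.

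On $\mathcal S$, define the pairing as the supremum of $\langle v_0,\dots,v_m\rangle$ over $v_i\in\mathcal B$ with $v_i\ge u_i$. It is symmetric and monotone. If $u_{i,j}\downarrow u_i\le v_i$, then $\max(u_{i,j},v_i)\downarrow v_i$ in $\mathcal B$. Hence $\lim_j\langle u_{0,j},\dots,u_{m,j}\rangle\ge\langle v_0,\dots,v_m\rangle$, which proves continuity. Additivity and homogeneity follow from (a). ∎

Inside the pairing, an exponent denotes a repeated entry. Put

$$E(u)=\langle u^{m+1}\rangle,\qquad \|u\|=E(u)^{1/(m+1)},\qquad M(u)=\langle-1,u^m\rangle.$$

Monotone convergence gives

$$\int(-v)H(u)=\langle v,u^m\rangle\qquad(v\in\mathcal S)\tag{2}$$

for $u\in\mathcal B$. By Lemma 2 and (a), it follows that $\mathcal E^1=\{E<\infty\}$ and $\mathcal F=\{M<\infty\}$. Both contain $\mathcal C$, and the pairing is finite on $\mathcal C$.

The Hölder inequality below goes back, for $m=n$, to Cegrell and Persson; see [P].

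**Lemma 3.** *For $u,v\in\mathcal E^1$ and $0\le k\le m+1$,*

$$\langle u^k,v^{m+1-k}\rangle\le\|u\|^k\|v\|^{m+1-k},\qquad\|u+v\|\le\|u\|+\|v\|.\tag{3}$$

*The pairing extends multilinearly to $\mathcal E^1-\mathcal E^1\subset L^1_{\rm loc}$. For each $(m-1)$-tuple $W$ in $\mathcal E^1$, the bilinear form $Q(f,g)=\langle f,g,W\rangle$ is positive semidefinite. Finally, for $u\in\mathcal S$ and $v\in\mathcal C$,*

$$\langle u,v^m\rangle\le C_v\min\big(\|u\|,M(u)^{1/m}\big).\tag{4}$$

*Proof.* First take all functions in $\mathcal C$. By monotonicity and dominated convergence,

$$0\le Q(u_\varepsilon,v_\varepsilon)\le Q(u_\varepsilon,v)\longrightarrow0\qquad(\varepsilon\to0)\tag{5}$$

for all $u,v\in\mathcal C$. The function $f=(u-v)-(u_\varepsilon-v_\varepsilon)$ has compact support, so $Q(f,f)\ge0$ by (1). Letting $\varepsilon\to0$ gives $Q(u-v,u-v)\ge0$.

By Cauchy–Schwarz, the numbers $a_k=\langle u^k,v^{m+1-k}\rangle$ satisfy $a_k^2\le a_{k-1}a_{k+1}$. Hence $a_k^l\le a_0^{l-k}a_l^k$ for $0<k<l\le m+1$. Taking $l=m+1$ gives the first inequality in (3), and the binomial expansion of $E(u+v)$ gives the second. Also $a_1^m\le a_0^{m-1}a_m$ and $a_m\le M(u)\sup|v|$, which completes (4).

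These inequalities pass to decreasing limits. Thus $\mathcal E^1$ is a convex cone, and on it $\langle u_0,\dots,u_m\rangle\le E(\sum u_i)<\infty$. So the pairing extends to differences, and semidefiniteness passes to the limit too. ∎

From (4) and (c), for compact $K\subset\Omega$,

$$\int_K|u|\,dV\le C_K\min\big(\|u\|,M(u)^{1/m}\big).\tag{6}$$

In particular, by (3), (6) and Lemma 2, $\sum\|u_j\|<\infty$ implies $\sum u_j\in\mathcal E^1$.

**Lemma 4.** *For $u\in\mathcal E^1\cup\mathcal F$ there is a unique positive Radon measure $H(u)$ satisfying (2). If $u_j\in\mathcal E^1$ decrease to $u$, then $H(u_j)\to H(u)$ weakly.*

*Proof.* For $v\in\mathcal C$, the number $\Lambda(v)=\langle v,u^m\rangle$ is at most $\|v\|\|u\|^m$ if $u\in\mathcal E^1$, and at most $M(u)\sup|v|$ if $u\in\mathcal F$. So it is finite. Moreover $\Lambda(v_\varepsilon)\to0$, since $|v_\varepsilon|\le\varepsilon$ and $E(v_\varepsilon)\le\langle v_\varepsilon,v^m\rangle\to0$ by (5).

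Take $u_j\in\mathcal E^0$ decreasing to $u$. Then $\int(-v)H(u_j)\to\Lambda(v)$. By (b), the positive measures $H(u_j)$ converge as distributions, hence weakly, to a measure $H(u)$. Testing against $v_\varepsilon-v\in C_c(\Omega)$ gives

$$\int(v_\varepsilon-v)H(u)=\Lambda(v)-\Lambda(v_\varepsilon).$$

Letting $\varepsilon\to0$ proves (2) for $v\in\mathcal C$, and (a) extends it to $\mathcal S$. Uniqueness and the convergence statement follow from (2), (b) and Lemma 2. ∎

## 5. Proof of Theorem 1

If $\mu=H(u)$ with $u\in\mathcal E^1$, then $\mathcal E^1\subset L^1(\mu)$ by (2) and (3).

Conversely, assume $\mathcal E^1\subset L^1(\mu)$. On $\mathcal E^1$, set

$$L(v)=\int(-v)\,d\mu,\qquad J(v)=\frac{E(v)}{m+1}-L(v).$$

There is a constant $A$ with $L(v)\le A\|v\|$. Otherwise we could choose $v_j$ with $\|v_j\|\le2^{-j}$ and $L(v_j)\ge1$, and $\sum v_j\in\mathcal E^1$ would not be integrable. Hence $J$ is bounded below, and its minimizing sequences have bounded energy.

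### Almost minimizers are almost solutions

**Proposition 5.** *If $\|u\|,\|v\|\le R$ and $0<t\le1$, then, with $C=(2R)^{m+1}$,*

$$\Big|\int v\,d\mu-\int v\,H(u)\Big|\le\frac{J(u)-\inf J}{t}+Ct.\tag{7}$$

*Proof.* All terms are continuous along decreasing sequences, so by (a) we may assume $u,v\in\mathcal C$. Put $\gamma=\langle v,u^m\rangle-L(v)$; the left side of (7) is $|\gamma|$. Expanding $E(u+tv)$ and using (3) gives

$$J(u+tv)\le J(u)+t\gamma+Ct^2.$$

For the opposite direction, let $w=P(u-tv)$. Since $u\le w$, we have $w\in\mathcal C$ and $\|w\|\le R$. Since $w+tv\le u$, monotonicity and (3) give

$$L(u)\le L(w)+tL(v),\qquad \langle v,u^m\rangle\le\langle v,(w+tv)^m\rangle\le\langle v,w^m\rangle+Ct.$$

By Lemma 1, $w=u-tv$ almost everywhere for $H(w)$. Using (3) and Young's inequality, we obtain

$$E(w)=\langle u,w^m\rangle-t\langle v,w^m\rangle\le\frac{E(u)+mE(w)}{m+1}-t\langle v,u^m\rangle+Ct^2.$$

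Together with the bound on $L(u)$, this gives

$$J(w)\le J(u)-t\gamma+Ct^2.$$

Both $J(u+tv)$ and $J(w)$ are at least $\inf J$, and (7) follows. ∎

### Existence

*Step 1. If $L$ is $L^1_{\rm loc}$-continuous on each ball $\{\|v\|\le R\}$, then $J$ has a minimizer $u$, and $H(u)=\mu$.*

By (6), some minimizing sequence $u_j$ converges in $L^1_{\rm loc}$ to a function $u\in\mathcal S$. By Lemma 2,

$$E(u)=\lim_jE\big((\sup\nolimits_{k\ge j}u_k)^*\big)\le\liminf_jE(u_j).$$

So $u$ minimizes $J$. Letting $t\to0$ in (7) and using (b) gives $H(u)=\mu$.

*Step 2. $L$ is always continuous on these balls.*

Let $K_j=\{z\in\Omega:\operatorname{dist}(z,\partial\Omega)\ge2/j\}$ and $\mu_j=(\mathbf 1_{K_j}\mu)*\theta_j$. Let $L_j,J_j$ be the corresponding functionals. The density of $\mu_j$ lies in $C_c^\infty(\Omega)$, so $L_j$ is $L^1_{\rm loc}$-continuous. By Step 1, $J_j$ has a minimizer $u_j$ with $H(u_j)=\mu_j$.

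For every $v\in\mathcal E^1$,

$$L_j(v)=\int_{K_j}(-v*\theta_j)\,d\mu\ \uparrow\ L(v).$$

Therefore $J(u_j)\le J_j(u_j)\le J_j(v)\to J(v)$. So $(u_j)$ is a minimizing sequence for $J$, and in particular has bounded energy. For $R\ge\sup_j\|u_j\|$, inequality (7) gives

$$\sup_{\|v\|\le R}|L(v)-L_j(v)|\le\frac{J(u_j)-\inf J}{t}+Ct.$$

Let $j\to\infty$ and then $t\to0$. On each ball, $L$ is a uniform limit of continuous functionals, hence continuous. Step 1 now solves $H(u)=\mu$.

### Uniqueness

Uniqueness is a special case of the next lemma, which uses Błocki's Cauchy–Schwarz argument [B03]; compare [ACC].

**Lemma 6.** *If $u,v\in\mathcal E^1$ and $\int(v-u)\big(H(u)-H(v)\big)\le0$, then $u=v$.*

*Proof.* Put $f=u-v$. Call an $(m-1)$-tuple $W$ in $\mathcal E^1$ *null* if $\langle f,f,W\rangle=0$. By Cauchy–Schwarz, a null tuple satisfies $\langle f,g,W\rangle=0$ for all $g\in\mathcal E^1$.

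The integral in the statement equals

$$\langle f,u^m\rangle-\langle f,v^m\rangle=\sum_{k=0}^{m-1}\langle f,f,u^k,v^{m-1-k}\rangle.$$

Each term is nonnegative, so every tuple with entries in $\{u,v\}$ is null. If $(u,W')$ and $(v,W')$ are null, then so is $(g,W')$ for any $g\in\mathcal E^1$, because

$$\langle f,f,g,W'\rangle=\langle f,g,u,W'\rangle-\langle f,g,v,W'\rangle=0.$$

By induction on the number of entries outside $\{u,v\}$, every tuple is null. Hence $\int fH(g)=0$ for all $g\in\mathcal E^1$.

By the existence part, the measures $H(g)$ include $\chi\,dV$ for every nonnegative test function $\chi$. So the subharmonic functions $u$ and $v$ agree almost everywhere, hence everywhere. ∎

This completes the proof of Theorem 1.

## 6. Proof of Theorem 2

**Lemma 7.** *Let $u,v\in\mathcal E^1$, or let $u\in\mathcal F$ and $v\in\mathcal C$. Then $w=\max(u,v)$ satisfies $H(w)=H(u)$ on $\{u>v\}$.*

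*Proof.* It suffices to prove $(w-v)H(w)=(w-v)H(u)$. For $u,v\in\mathcal C$ this holds because $\{u>v\}$ is open.

To pass to decreasing limits, let $a_j,b_j\in\mathcal C$ decrease to $a\in\{v,w\}$ and $b\in\{u,w\}$. In both cases of the lemma, $\langle a,b^m\rangle<\infty$. We need $a_jH(b_j)\to aH(b)$ weakly.

For fixed $i$, Lemma 4 gives $a_iH(b_j)\to a_iH(b)$. By Lemma 2, the masses of the positive measures $(a_i-a_j)H(b_j)$, $j\ge i$, tend to the mass of $(a_i-a)H(b)$. That mass tends to $0$ as $i\to\infty$, which proves the convergence. ∎

**Lemma 8.** *Let $u,v\in\mathcal E^1$. If $H(u)\ge H(v)$, then $u\le v$. In general, with $\sigma=|H(u)-H(v)|$,*

$$\int_K|u-v|\,dV\le C_K\,\sigma(\Omega)^{1/m}.\tag{8}$$

*Proof.* Suppose $H(u)\ge H(v)$, and put $w=\max(u,v)$. By Lemma 7,

$$\int(w-v)\big(H(v)-H(w)\big)=\int(w-v)\big(H(v)-H(u)\big)\le0.$$

So $w=v$ by Lemma 6.

In general $\sigma\le H(u)+H(v)$, so Theorem 1 gives $g\in\mathcal E^1$ with $H(g)=\sigma$. By (F3) and decreasing approximation, $H(u+g)\ge H(u)+H(g)\ge H(v)$. Hence $u+g\le v$, and likewise $v+g\le u$. Apply (6) to $g$, noting that $M(g)=\sigma(\Omega)$ by (2). ∎

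The next lemma is needed only because $m$-polar sets are defined by functions on all of $\mathbb C^n$. It is a case of the known Josefson-type theorem for $m$-sh functions, which we prove directly.

**Lemma 9.** *If $u\in\mathcal E^1\cup\mathcal F$, every compact $K\subset\{u=-\infty\}$ is $m$-polar.*

*Proof.* Fix an open set $D$ with $K\subset D\Subset\Omega$, and $c>0$ with $c\rho\le-2$ on $D$. Let $j$ be large enough that $B_j=\{|z|<j\}$ contains $\Omega$.

Given $\varepsilon>0$, choose a continuous $f$ with $-1\le f\le0$, with $f=-1$ on $K$, and with compact support in the open set $D\cap\{\varepsilon u<-1\}$. Let $w$ be the envelope of $f$ in the domain $B_{j+1}$. Then $-1\le w\le0$ and $w=-1$ on $K$. On $D$ we have $w-1=\max(w-1,c\rho)$. So Lemma 1 and monotonicity give

$$\int_{B_{j+1}}(-w)H(w)=\int_D(-f)H(w)\le\varepsilon\langle u,(c\rho)^m\rangle.$$

The last pairing is finite by (4). By (6) applied in $B_{j+1}$, we can choose $\varepsilon$ so that $\int_{B_j}|w|\,dV\le2^{-j}$.

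The function $w_j=\max(w,|z|^2-j^2-1)$ equals $w$ on $B_j$, and extends by $|z|^2-j^2-1$ to an $m$-sh function on $\mathbb C^n$. On each ball, a tail of $\sum_jw_j$ has nonpositive terms and converges in $L^1$. The sum is therefore $m$-sh and not identically $-\infty$, and it equals $-\infty$ on $K$. ∎

Now let $\mu$ be as in Theorem 2. By Lemma 9 and inner regularity,

$$\mu\{u=-\infty\}=0\qquad\text{for all }u\in\mathcal E^1\cup\mathcal F.\tag{9}$$

**Existence.** We approximate $\mu$ from below using Hilbert space projections, in the spirit of Yan's change of density [Y]. Let $A_j$ be the closure of the convex set

$$\{f\in L^2(\mu):f\le-v\text{ for some }v\in\mathcal C\text{ with }\|v\|\le2^{-j}\}.$$

Let $f_j\in A_j$ be the point nearest to the constant $1$, and put $g_j=1-f_j$. Then

$$\int fg_j\,d\mu\le\int f_jg_j\,d\mu\qquad(f\in A_j).$$

Since $A_j$ contains all nonpositive functions in $L^2(\mu)$, we get $g_j\ge0$. Taking $f=-v$ gives $\int(-v)g_j\,d\mu\le C_j\|v\|$ on $\mathcal C$, hence on $\mathcal E^1$ by (a).

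On the set $Z=\{g_j=0\text{ for all }j\}$, every $f_j$ equals $1$. By the definition of $A_j$ and Chebyshev's inequality, there are $v_j\in\mathcal C$ with

$$\|v_j\|\le2^{-j},\qquad\mu\big(Z\cap\{v_j>-\tfrac12\}\big)\le2^{-j}.$$

By Borel–Cantelli, $\sum v_j\in\mathcal E^1$ equals $-\infty$ at $\mu$-almost every point of $Z$. So $\mu(Z)=0$ by (9), and

$$\mu_j=\min\big(1,j(g_1+\dots+g_j)\big)\,\mu\ \uparrow\ \mu.$$

Theorem 1 gives $u_j\in\mathcal E^1$ with $H(u_j)=\mu_j$. They decrease by Lemma 8, and $M(u_j)\le\mu(\Omega)$. By (6) and Lemma 2, their limit $u$ lies in $\mathcal F$. Lemma 4 gives $H(u)=\mu$.

**Uniqueness.** Let $u\in\mathcal F$ solve $H(u)=\mu$. As in [C04], truncate it: $u_k=\max(u,k\rho)\in\mathcal E^1$. By Lemma 7, $H(u_k)=\mu$ on $\{u>k\rho\}$. Also $H(u_k)(\Omega)=M(u_k)\le M(u)=\mu(\Omega)$. Hence, by (9),

$$|H(u_k)-\mu|(\Omega)\le2\mu\{u\le k\rho\}\longrightarrow0.$$

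If $v\in\mathcal F$ is another solution, the same holds for $v_k=\max(v,k\rho)$. By (8), $u_k-v_k\to0$ in $L^1_{\rm loc}$. Therefore $u=v$. ∎
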